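# A Sharp Localization Transition at the Band Edge of the Anderson Model with Power-Law Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the operator
$$(Hu)(x)=\sum_{y\ne0}|y|^{-r}u(x+y)+\lambda\omega_xu(x)$$
on a ring of $N$ sites, with independent $\omega_x$ uniform on $[-1,1]$. For $1<r<3/2$, its uppermost states have been predicted to undergo a localization–delocalization transition. We prove that there is a sharp transition, located at $\lambda_c(N)=g_c(\log N)^{1-r}$, and give a variational formula for $g_c$. Across the threshold, the participation number of the top eigenvector falls from $(1-o(1))N$ to $O(\log N)$. Below it, the top $N^{\gamma-\epsilon}$ eigenvectors are asymptotically sine waves, where the exponent $\gamma=(3-2r)/(4-2r)$ is optimal. At fixed $\lambda>0$, no eigenvector keeps a macroscopic overlap with any plane wave. We also determine the threshold in higher dimensions.

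## 1. Introduction

Let $\Lambda=\mathbb Z^d/L\mathbb Z^d$ and $N=L^d$. Our subject is the operator
$$(Hu)(x)=\sum_{y\in\mathbb Z^d\setminus\{0\}}\frac{u(x+y)}{|y|^{r}}+\lambda\omega_xu(x),\qquad \omega_x\overset{\text{i.i.d.}}{\sim}\operatorname{Unif}[-1,1],\tag{1.1}$$
on $\ell^2(\Lambda)$, with $\lambda>0$ and $\alpha:=r-d>0$. The main case is $d=1$.

For short-range hopping, arbitrarily weak disorder localizes a one-dimensional system in the sense of Anderson [2]. Rodríguez et al. [19] argued that (1.1) behaves differently when $d<r<3d/2$. They predicted that the states at the upper band edge stay extended at weak disorder and become localized beyond a critical value of $\lambda$. This transition was studied further in [5, 7, 14].

The prediction comes from comparing two energies. For $d=1$, the $j$-th gap below the clean band edge has order $N^{-\alpha}j^{\alpha-1}$, while the potential couples plane waves with strength $\lambda N^{-1/2}$. The gap is the larger of the two for $j\ll N^\gamma$, where
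$$\gamma=\frac{1/2-\alpha}{1-\alpha}=\frac{3-2r}{4-2r}.\tag{1.2}$$
This comparison is not a proof, since the norm of the potential exceeds these gaps by a power of $N$. It also ignores rare regions of the potential, which are expected to round off transitions of this kind [16, 20].

The rigorous literature concerns localization in infinite volume. Strong disorder is treated in [1, 12]. For $d=1$ and arbitrary disorder, pure point spectrum was obtained by Jakšić and Molchanov [10] for $r>8$, and by Jiang and Shi [11] for $r>3/2$. We know of no earlier theorem on the extended states predicted for $r<3/2$.

The closest results concern the Laplacian. Merkl and Wüthrich [15] found, for $d\ge4$, a transition in the leading order of the principal *eigenvalue* in a logarithmically scaled Poisson potential. Our threshold has the same large-deviation origin. Biskup, Fukushima and König [3] proved homogenization at the band edge for potentials as small as the level spacing.

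Here we locate the transition for (1.1) and describe the eigenvectors on both sides of it. The extended states exist, in the predicted number, on rings of length up to $\exp(c\lambda^{-1/\alpha})$. The predicted size-independent critical disorder does not exist.

### 1.1. Main results

Let $E_0\ge\dots\ge E_{N-1}$ be the eigenvalues of $H$, with orthonormal eigenvectors $\psi_j$. By the Perron–Frobenius theorem, $E_0$ is simple and we may take $\psi_0>0$. The participation number of a unit vector is $\mathcal P(\psi)=\|\psi\|_4^{-4}$.

Let $I(v)=\sup_t\{tv-\log(\sinh t/t)\}$ be the Cramér function of the uniform law, and put
$$\mathcal E(u)=\frac12\iint_{\mathbb R^d\times\mathbb R^d}\frac{(u(x)-u(y))^2}{|x-y|^r}\,dx\,dy .$$
Define
$$\frac1{g_c}=\sup\left\{\frac{\int vu^2}{\mathcal E(u)}:\ 0\ne u\in C_c^\infty(\mathbb R^d),\ \int_{\mathbb R^d} I(v(x))\,dx\le1\right\},\qquad \lambda_c(N)=\frac{g_c}{(\log N)^{\alpha/d}}.\tag{1.3}$$
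All limits are taken as $L\to\infty$, and $\lambda$ may depend on $N$. "With high probability" means with probability tending to one.

**Theorem 1.1.** *Let $d\ge1$, $d<r<\min\{3d/2,d+2\}$ and $0<\epsilon<1$. Then $0<g_c<\infty$, and there is $C=C(d,r,\epsilon)$ such that the following hold with high probability.*

*(i) If $\lambda\le(1-\epsilon)\lambda_c(N)$, then $\mathcal P(\psi_0)=(1-o(1))N$ and $C^{-1}\le\sqrt N\psi_0(x)\le C$ for all $x$. Moreover, for $1\le j<N$,*
$$C^{-1}(j/N)^{\alpha/d}\le E_0-E_j\le C(j/N)^{\alpha/d},\qquad \|\psi_j\|_\infty^2\le Cj/N.\tag{1.4}$$

*(ii) If $(1+\epsilon)\lambda_c(N)\le\lambda\le1/\epsilon$, then $\mathcal P(\psi_0)\le C\log N$, and there is a site $x_0$ with*
$$\sum_{|x-x_0|>(\log N)^C}\psi_0(x)^2\le\frac1{\log N}.$$

For $d=1$ we can follow a whole band of states. Let $\mathsf P_0$ project onto $\psi_0$, and let $\mathsf P_j$, $j\ge1$, project onto the span of $\psi_{2j-1},\psi_{2j}$. Let $\mathsf P_j^0$ project onto the span of $e^{\pm2\pi ijx/N}$. Set
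$$\mathcal D_J=\max_{0\le j\le J}\|\mathsf P_j-\mathsf P_j^0\|.$$

**Theorem 1.2.** *Let $d=1$, $1<r<3/2$, $0<\epsilon<\gamma$ and $\lambda\le(1-\epsilon)\lambda_c(N)$.*

*(i) For $J=\lfloor N^{\gamma-\epsilon}\rfloor$, $\mathcal D_J\to0$ in probability. With high probability, all the gaps $E_{2j}-E_{2j+1}$, $0\le j<J$, equal $1+o(1)$ times their values at $\lambda=0$.*

*(ii) If also $\lambda\ge\epsilon\lambda_c(N)$, then for $J=\lfloor N^{\gamma+\epsilon}\rfloor$, $\mathcal D_J$ does not tend to zero in probability.*

The restriction on $r$ cannot be relaxed past $3/2$.

**Proposition 1.3.** *Let $d=1$ and $r>3/2$. There is $c>0$ such that, if $\lambda\ge N^{-c}$, then $\mathcal D_1$ does not tend to zero in probability.*

At fixed disorder, Theorem 1.1(ii) localizes the top eigenvector. Plane waves might still survive lower in the spectrum. The last result excludes this. Write $e_k(x)=N^{-1/2}e^{ik\cdot x}$ for $k\in(2\pi/L)\mathbb Z^d$.

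**Theorem 1.4.** *Let $d\ge1$ and $r>d$, and fix $\lambda>0$. Then $\max_{j,k}|\langle e_k,\psi_j\rangle|\to0$ in probability.*

We do not treat the marginal exponent $r=3d/2$. Nor do we prove that the states with index beyond $N^{\gamma+\epsilon}$ are localized.

### 1.2. Main ideas of the proof

Normalize the top eigenvector $\xi$ to have mean one. If $\xi$ is bounded above and below, the ground-state representation turns $E_0-H$ into the generator of a uniformly elliptic jump process. Nash's argument [17] then shows that its Green function is square summable when $r<3d/2$. Hence a local average of $\xi$ depends weakly on the potential and is concentrated near one. This use of Green functions to control sensitivity is borrowed from stochastic homogenization [8].

To close the argument, we must recover pointwise bounds from local averages. On the scale $(\log N)^{1/d}$, every visible profile $v$ of the potential satisfies $\int I(v)\le1$. Below $\lambda_c$, no such profile binds a state. This gives a Harnack inequality whose constants do not depend on the averaging scale. The condition on the profiles is convex, so it can be imposed without losing concentration.

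For excited states, positivity is no longer available. We lower the imaginary part of the spectral parameter continuously, as in [6], and use concentration of resolvent entries, as in [4]. The self-energy is never expanded. Instead, an exact identity for the shift of momentum by $2\pi/N$ shows that neighboring levels keep their clean separation.

Above $\lambda_c$, some well binds a state. Convexity of the top eigenvalue in a single site variable shows that the best well is separated from all its competitors.

### 1.3. Organization of the paper

Section 2 states the estimates that are used repeatedly. Section 3 proves Theorem 1.1(i), and Section 4 proves Theorem 1.2 and Proposition 1.3. Sections 5 and 6 prove Theorems 1.1(ii) and 1.4. Appendix A contains the proofs for Section 2, and Appendix B proves a lower bound on the density of states.

## 2. Notation and key estimates

Except in Proposition 1.3 and Section 6, we assume $0<\alpha<\min\{d/2,2\}$.

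### 2.1. Notation and conventions

- Functions on $\Lambda$ are identified with periodic functions on $\mathbb Z^d$. Unmarked norms are $\ell^2$ or operator norms. In Sections 2.2 and 4, $\|\cdot\|_{L^p}$ refers to the probability measure. The symbol $\nabla$ is the Euclidean gradient in $\omega$.

- $T$ is the hopping term of (1.1), and $K=\|T\|-T$. Then $Ke_k=\varphi(k)e_k$, where $\varphi(k)=\sum_{y\ne0}|y|^{-r}(1-\cos k\cdot y)$. Comparison with an integral gives $\kappa>0$ such that
$$\varphi(k)\asymp|k|^\alpha\ \text{ on }[-\pi,\pi]^d,\qquad \varphi(k)\sim\kappa|k|^\alpha\ \text{ as }k\to0.\tag{2.1}$$

- $P_t=e^{-tK}$ is a Markov semigroup. On $\mathbb R^d$, $S_\tau$ is the semigroup of $\kappa(-\Delta)^{\alpha/2}$, whose quadratic form is $\mathcal E$. The operator $\mathcal G=\int_0^\infty S_\tau\,d\tau$ is convolution with $c|x|^{\alpha-d}$.

- $\mu=E_0-\|T\|$ is the top eigenvalue of $\lambda\omega-K$, so $|\mu|\le\lambda$. We set $h=E_0-H=K-\lambda\omega+\mu$. The function $\xi>0$ is the multiple of $\psi_0$ with $N^{-1}\sum_x\xi(x)=1$. We write $h^{-1}$ for the inverse on $\xi^\perp$, with $h^{-1}\xi=0$.

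- $R=(\log N)^{1/d}$. Constants $c,C$ do not depend on $N$, which is always taken large.

### 2.2. Concentration

The uniform law on $[-1,1]^\Lambda$ is the image of a standard Gaussian measure under a $1$-Lipschitz map. It therefore inherits the following Gaussian inequalities [13, 18].

**Lemma 2.1.** *Let $f$ be Lipschitz on $[-1,1]^\Lambda$.*

*(a) For $p\ge2$, $\|f-\mathbb Ef\|_{L^p}\le C_p\|\,|\nabla f|\,\|_{L^p}$.*

*(b) If $f$ is real and $1$-Lipschitz, then $\mathbb P(|f-\mathbb Ef|\ge t)\le2e^{-t^2/2}$.*

*(c) If $\mathbb P(\mathcal A)\ge1/2$, then $\mathbb P(\operatorname{dist}(\omega,\mathcal A)>t)\le e^{-t^2/2}$.*

### 2.3. Ground-state estimates

Since $h\xi=0$, every function $f$ satisfies
$$\langle\xi f,h\,\xi f\rangle=\frac12\sum_{x,y}T(x,y)\xi(x)\xi(y)|f(x)-f(y)|^2.\tag{2.2}$$

**Lemma 2.2.** *Suppose that $b\le\xi\le B$ on $\Lambda$, where $b>0$. Then, with constants depending only on $d,r,b,B$, the bounds (1.4) hold, $\|h^{-1}\delta_x\|\le C$, and*
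$$|\nabla(P_t\xi)(x)|\le C\lambda(1+t)^{1-d/(2\alpha)},\qquad 0\le t\le L^\alpha.\tag{2.3}$$

### 2.4. Subcritical wells

**Lemma 2.3.** *We have $0<g_c<\infty$. For $0<g<g_c$ there are $0<b_0\le1\le B_0$ such that, whenever $\int I(v)\le1$,*
$$\sum_{n\ge0}\|(g\mathcal G|v|)^n1\|_\infty\le B_0,\qquad \sum_{n\ge0}(g\mathcal Gv)^n1\ge b_0.$$
*Here $v$ and $|v|$ act by multiplication.*

## 3. The top eigenvector below the threshold

Fix $g=(1-\epsilon)g_c$ and put $\lambda_+=gR^{-\alpha}$.

Let $n=\lceil R^{1/2}\rceil$. For $x\in\Lambda$ and $j\in\mathbb Z^d$, let $\omega_{x,j}$ be the average of $\omega$ over the cell $x+nj+\{0,\dots,n-1\}^d$. Define
$$\mathcal C=\Big\{\omega\in[-1,1]^\Lambda:\ \sum_{|j|_\infty\le R^{3/4}}n^dI(\omega_{x,j})\le(1+2R^{-1/8})R^d\ \text{ for every }x\Big\}.$$
This set is closed, convex and translation invariant, and it contains $0$.

**Lemma 3.1.** *We have $\mathbb P(\mathcal C)\to1$, and $N^{-1}\sum_x\omega_x\to0$ uniformly on $\mathcal C$. If $\omega^{(N)}\in\mathcal C$ and $x_N\in\Lambda$, then every weak-$*$ limit $v$ of $y\mapsto\omega^{(N)}(x_N+\lfloor Ry\rfloor)$ satisfies $\int I(v)\le1$.*

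*Proof.* By Chernoff's bound, $Z=n^dI(\omega_{x,j})$ satisfies $\mathbb P(Z>t)\le2e^{-t}$. Hence $\mathbb Ee^{(1-s)Z}\le2/s$ for $0<s<1$. Take $s=R^{-1/8}$. The cells attached to $x$ are disjoint, so the constraint at $x$ fails with probability at most
$$(2/s)^{CR^{3d/4}}e^{-(1+s/2)R^d}=o(1/N).$$

By Jensen's inequality, on $\mathcal C$ the average $a$ of $\omega$ over the union of these cells satisfies $I(a)\le CR^{-d/4}$. Averaging over $x$ gives the second assertion.

After rescaling by $R$, the cells shrink to points and their union exhausts $\mathbb R^d$. Replacing $\omega^{(N)}$ by its cell averages therefore leaves $v$ unchanged. The last assertion follows from weak lower semicontinuity of $\int I$. ∎

With $b_0,B_0$ from Lemma 2.3, set
$$\delta=b_0/(2B_0),\qquad b=b_0/4,\qquad B=2B_0.$$
It is essential that these numbers do not depend on the parameter $M$ below.

**Lemma 3.2.** *Let $M\ge1$, $t=MR^\alpha$, $\lambda=\lambda_+$ and $N\ge N_0(M)$. If $\omega\in\mathcal C$ and $\|P_t\xi-1\|_\infty\le\delta$, then $b\le\xi\le B$.*

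*Proof.* Suppose not. Along a sequence $N\to\infty$, the hypotheses hold and $\xi(x_N)\notin[b,B]$ for some $x_N$. The Feynman–Kac formula gives
$$\xi=e^{-th}\xi\le e^{2\lambda t}P_t\xi\le2e^{2gM}.$$
Also, $(K+\mu)\xi=\lambda\omega\xi$ implies
$$\xi=e^{-\mu s}P_s\xi+\lambda\int_0^se^{-\mu s'}P_{s'}(\omega\xi)\,ds',\qquad s>0.\tag{3.1}$$

Let $p_s$ be the kernel of $P_s$ on $\mathbb Z^d$. By Fourier inversion and (2.1), $R^dp_{\tau R^\alpha}(\lfloor Ry\rfloor)$ converges pointwise to the kernel of $S_\tau$. By Scheffé's lemma it converges in $L^1(\mathbb R^d)$.

Taking $s=\tau R^\alpha$ with small $\tau$ in (3.1) shows that the functions $\xi(x_N+\lfloor Ry\rfloor)$ are asymptotically equicontinuous. Pass to a subsequence along which they converge locally uniformly to a bounded $\zeta\ge0$, the rescaled potentials converge weak-$*$ to $v$, and $R^\alpha\mu\to\mu_\infty$.

Lemma 3.1 gives $\int I(v)\le1$. It also gives $\mu_\infty\ge0$, because $\mu\ge\lambda N^{-1}\sum_x\omega_x$. In the limit, $|S_M\zeta-1|\le\delta$ and
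$$\zeta=e^{-\mu_\infty\tau}S_\tau\zeta+g\int_0^\tau e^{-\mu_\infty s}S_s(v\zeta)\,ds,\qquad\tau>0.$$

If $\mu_\infty>0$, letting $\tau\to\infty$ gives $\zeta\le g\mathcal G(|v|\zeta)$. Iteration and Lemma 2.3 then give $\zeta=0$, which is impossible. Hence $\mu_\infty=0$.

Since $|S_\tau\zeta-1|\le\delta$ for all $\tau\ge M$, the function $a=\zeta-g\mathcal G(v\zeta)$ satisfies $|a-1|\le\delta$. By Lemma 2.3, $\zeta=\sum_n(g\mathcal Gv)^na$, so
$$b_0/2=b_0-B_0\delta\le\zeta\le3B_0/2.$$
This contradicts $\xi(x_N)\notin[b,B]$. ∎

Let $\tilde\omega$ be the Euclidean projection of $\omega$ onto $\mathcal C$. The map $\omega\mapsto\tilde\omega$ is $1$-Lipschitz and commutes with translations, and $\tilde\omega=\omega$ with high probability. For a given $\lambda\le\lambda_+$, call $\omega$ *regular* if $b\le\xi\le B$ for the potential $\lambda\tilde\omega$.

**Proposition 3.3.** *Let $D>0$ and $N\ge N_0(D)$. With probability at least $1-N^{-D}$, every point of $[-1,1]^\Lambda$ within distance $D\sqrt{\log N}$ of $\omega$ is regular.*

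*Proof.* Regard $\xi$, at coupling $\lambda_+$, as a smooth function on $\mathcal C$. With $t=MR^\alpha$, set
$$f_x=(P_t\xi)(x)-1,\qquad F=\max_x|f_x|,\qquad\Theta=(1-F/\delta)_+.$$
By Lemmas 3.2 and 2.2, wherever $F\le\delta$ we have
$$|\nabla f_x|\le\ell_M:=CM^{1-d/(2\alpha)}(\log N)^{-1/2},$$
with $C$ independent of $M$. Since $\mathcal C$ is convex, $\min(F,\delta)$ is $\ell_M$-Lipschitz and $f_x\Theta$ is $2\ell_M$-Lipschitz.

We have $\sum_xf_x\Theta=0$. By translation invariance, $(f_x\Theta)(s\tilde\omega)$ has mean zero for every $s\in[0,1]$. As $d>2\alpha$, Lemma 2.1(b) allows us to choose $M$ so large that, with probability at least $1-N^{-D}$,
$$(F\Theta)(s\tilde\omega)<\delta/8\qquad\text{for }s=0,\tfrac1N,\dots,1.$$

On this event, $F(s\tilde\omega)\notin[\delta/4,3\delta/4]$ at each such $s$. Moreover $F(0)=0$, and one step in $s$ changes $\min(F,\delta)$ by at most $\ell_MN^{-1/2}$. Consequently
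$$F(s\tilde\omega)\le\delta/2\qquad\text{for all }s\in[0,1].\tag{3.2}$$

We may also require $D\ell_M\sqrt{\log N}<\delta/2$. Then $F(s\tilde\omega')<\delta$ whenever $\|\omega'-\omega\|\le D\sqrt{\log N}$. Take $s=\lambda/\lambda_+$ and apply Lemma 3.2. ∎

*Proof of Theorem 1.1(i).* Proposition 3.3 and Lemma 2.2 give the pointwise bounds and (1.4).

The function $(\xi(x)-1)\Theta$, evaluated at $(\lambda/\lambda_+)\tilde\omega$, also has mean zero. By (2.3) with $t=0$, its Lipschitz constant tends to zero. Lemma 2.1 and (3.2) therefore give $N^{-1}\|\xi-1\|^2\to0$ in probability. Since $\xi\le B$,
$$\mathcal P(\psi_0)=\|\xi\|_2^4/\|\xi\|_4^4=(1-o(1))N.\qquad∎$$

This proof uses only (2.1) and the nonnegativity of the entries of $T$. It therefore applies to the nearest-neighbor Anderson model in $d\ge5$, with $\alpha=2$ and $\mathcal E$ the Dirichlet integral.

## 4. The band of extended states

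Let $d=1$ and $\theta=2\pi/N$. Until Section 4.4 we work with the potential $\lambda\tilde\omega$ and take $J=\lfloor N^{\gamma-\epsilon}\rfloor$. Note that $\lambda\to0$.

### 4.1. Reduction to low momenta

Poisson summation applied to $|x|^{-r}(1-\cos kx)$ gives, for $0\le k\le2\pi$,
$$\varphi(k)/\kappa=k^\alpha+\sum_{n\ge1}\big[(2\pi n+k)^\alpha+(2\pi n-k)^\alpha-2(2\pi n)^\alpha\big].$$
Thus $\varphi$ is concave on $[0,2\pi]$, and $\varphi'(k)\asymp k^{\alpha-1}$ for small $k>0$. In particular, the increments $\Delta_k=\varphi(k+\theta)-\varphi(k)$ decrease as $k$ runs from $0$ to $2\pi-\theta$.

Set $k_0=J\theta$, $E_*=4\varphi(k_0)$ and $k_1=C_0k_0$. Here the integer $C_0$ is fixed so that $\varphi(k_1)\ge16(B/b)^4E_*$. Let $\Pi$ project onto the span of the $e_k$ with $|k|\le k_1$. Put
$$\sigma=(1-\alpha)\epsilon/2,\qquad\eta_0=N^{-1/2+\sigma},\qquad\Delta=\Delta_{k_1}.$$
By (1.2), $\Delta\asymp N^\sigma\eta_0$. Also $\Delta\le E_*$.

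Let $a_0=\mathbb E\mu-\mu$ and $A=h+a_0=K-\lambda\tilde\omega+\mathbb E\mu$. Call $\omega$ *good* if it is regular and $|a_0|\le\eta_0$.

The quantity $|\nabla\mu|=\lambda\|\psi_0\|_4^2$ is at most $BN^{-1/2}$ at regular points, and at most $1$ everywhere. Proposition 3.3 and Lemma 2.1(a) give $\|a_0\|_{L^q}\le C_qN^{-1/2}$ for every $q$. By Markov's inequality and the same gradient bound, Proposition 3.3 remains true with "good" in place of "regular".

For $z=E+i\eta$ with $|E|\le E_*$ and $\eta_0\le\eta\le1$, define
$$G=(A-z)^{-1},\qquad X=\max_x\|G\delta_x\|,\qquad Y=\max_x\|\Pi G\delta_x\|.$$

**Lemma 4.1.** *If $\omega$ is good, then*
$$\|u\|\le(2B/b)\|\Pi u\|\qquad\text{for }u\in\operatorname{Ran}\mathbf 1_{[0,4E_*]}(h).\tag{4.1}$$
*There is $C_1\ge1$ such that $X\le C_1$ whenever $\omega$ is good and $Y\le1$.*

*Proof.* Write $u=\xi f$. By (2.2), $\langle f,Kf\rangle\le4E_*(B/b)^2\|f\|^2$. The choice of $k_1$ gives $\|f-\Pi f\|\le\frac b{2B}\|f\|$. Therefore
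$$\|f\|\,\|\Pi u\|\ge|\langle\Pi f,\xi f\rangle|\ge\tfrac b2\|f\|^2,$$
which proves (4.1).

Split $G\delta_x=u+u'$ according to whether $h\le4E_*$ or $h>4E_*$. Then $\|u'\|\le2\|h^{-1}\delta_x\|\le C$, and (4.1) gives $\|u\|\le C(Y+\|u'\|)$. ∎

### 4.2. Resolvent estimates

Fix $p=\lceil20/\sigma\rceil$ and $D=6p$. Call $z$ *admissible* if $\mathbb P(X>C_1)\le2N^{-D}$. Set
$$G_{lk}=\langle e_l,Ge_k\rangle,\qquad u_k(x)=\frac{(Ge_k)(x)}{e_k(x)},\qquad m_k=\mathbb Eu_k(0).$$
The field $u_k$ is stationary, and $\mathbb EG_{lk}=m_k\delta_{lk}$. Since $G$ is a symmetric matrix, $m_{-k}=m_k$.

**Lemma 4.2.** *If $z$ is admissible, then, uniformly in $z,k,l$,*
$$\eta\le-\operatorname{Im}m_k^{-1}\le(1+C\lambda^2)\eta,\qquad\partial_zm_k^{-1}=-1+O(\lambda^2),\tag{4.2}$$
$$\|G_{lk}-m_k\delta_{lk}\|_{L^p}\le C\lambda N^{-1/2}|m_l||m_k|,\tag{4.3}$$
$$m_{k+\theta}^{-1}-m_k^{-1}=\Delta_k+O\big(\lambda^2/(N\eta)\big).\tag{4.4}$$
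*Moreover, $\mathbb P(Y\le N^{-\sigma/2})\ge1/2$.*

*Proof. Step 1. Fluctuations of $u_k$.* We have $|\nabla u_k(0)|^2\le\lambda^2\sum_y|G(0,y)|^2|u_k(y)|^2$. Jensen's inequality and translation invariance give
$$\mathbb E|\nabla u_k(0)|^{2p}\le\lambda^{2p}\,\mathbb E\Big[X^{2p-2}\sum_y|G(0,y)|^2|u_k(y)|^{2p}\Big]\le\lambda^{2p}\,\mathbb E\big[X^{2p}|u_k(0)|^{2p}\big].$$
We always have $X\le N^{1/2}$, $|u_k|\le N$ and $|m_k|\ge c\eta\ge N^{-1}$. Admissibility and Lemma 2.1(a) thus yield
$$\|u_k(0)-m_k\|_{L^{2p}}\le C\lambda\big(\|u_k(0)\|_{L^{2p}}+|m_k|\big).$$
As $\lambda\to0$, it follows that
$$\|u_k(0)-m_k\|_{L^{2p}}\le C\lambda|m_k|.\tag{4.5}$$

Now (4.2) follows from $\operatorname{Im}m_k=\eta\,\mathbb E|u_k(0)|^2$ and $\partial_zm_k=\mathbb E[u_{-k}(0)u_k(0)]$. The bound (4.3) follows from (4.5), Lemma 2.1(a), and
$$|\nabla G_{lk}|^2\le\lambda^2N^{-2}\sum_y|u_{-l}(y)u_k(y)|^2.$$

*Step 2. Shifting the momentum.* Conjugating $A$ by $e^{i\theta x}$ adds to it the Fourier multiplier $(\Delta_l)_l$. The resolvent identity gives
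$$G_{kk}-G_{k+\theta,k+\theta}=\sum_lG_{k+\theta,l+\theta}\,\Delta_l\,G_{lk}.$$
Take expectations, use (4.3), and divide by $m_km_{k+\theta}$. We obtain
$$|m_{k+\theta}^{-1}-m_k^{-1}-\Delta_k|\le C_2\lambda^2\mathcal R,\qquad\mathcal R:=\frac1N\sum_l|\Delta_l||m_l||m_{l+\theta}|.\tag{4.6}$$

We use (4.6) itself to bound $\mathcal R$. Put $\tau=2C_2\lambda^2\mathcal R$. Since $N^{-1}\sum_l|m_l|^2\le\mathbb E\|G\delta_0\|^2\le C$, the terms with $|\Delta_l|<\tau$ contribute at most $C\tau\le\mathcal R/2$.

The indices with $\Delta_l\ge\tau$ are consecutive. For these, $\rho_l:=\operatorname{Re}m_l^{-1}$ satisfies $\rho_{l+\theta}-\rho_l\ge\Delta_l/2$. By (4.2), they contribute at most
$$\frac4N\sum_{\Delta_l\ge\tau}\frac{\rho_{l+\theta}-\rho_l}{(|\rho_l|+\eta)(|\rho_{l+\theta}|+\eta)}\le\frac{12}{N\eta}.$$
Indeed, the sum telescopes on each side of the one possible sign change of $\rho_l$. The indices with $\Delta_l\le-\tau$ are treated in the same way. Hence $\mathcal R\le C/(N\eta)$, which proves (4.4).

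*Step 3. The bound on $Y$.* The error in (4.4) is $o(\Delta)$. Thus $\rho_{k+\theta}-\rho_k\ge\Delta/2$ for $0\le k\le k_1$, and
$$\sum_{|k|\le k_1}|m_k|^2\le C(\eta^{-2}+\Delta^{-2})\le CN^{1-2\sigma}.$$
Since $\|\Pi G\delta_x\|^2=N^{-1}\sum_{|k|\le k_1}|u_k(x)|^2$, (4.5) gives $\mathbb E\|\Pi G\delta_x\|^p\le CN^{-\sigma p}$. Markov's inequality and a union bound over $x$ complete the proof. ∎

**Lemma 4.3.** *Every $z$ with $|E|\le E_*$ and $\eta_0\le\eta\le1$ is admissible.*

*Proof.* This is immediate for $\eta=1$. Suppose that $z$ is admissible, and let $z'$ be obtained by lowering $\eta$ by at most $N^{-2}$. This changes $Y$ by at most $N^{-1}$. By Lemma 4.2, the set $\mathcal A=\{Y(z')\le2N^{-\sigma/2}\}$ has probability at least $1/2$.

Apply Lemma 2.1(c) and the version of Proposition 3.3 for good points. With probability at least $1-2N^{-D}$, the point $\omega$ is joined to $\mathcal A$ by a segment of good points of length at most $D\sqrt{\log N}$.

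A variation $\dot\omega$ of the potential changes $\Pi G\delta_x$ at the rate
$$\lambda\sum_y\dot\omega_yG(y,x)\,\Pi G\delta_y,$$
whose norm is at most $\lambda XY\|\dot\omega\|$. By Lemma 4.1, $\log Y$ is therefore $C_1\lambda$-Lipschitz along the segment as long as $Y\le1$. It follows that, at $\omega$,
$$Y(z')\le2N^{-\sigma/2}e^{C_1\lambda D\sqrt{\log N}}<1,$$
and so $X(z')\le C_1$. Thus $z'$ is admissible, with no loss in the probability. We conclude by iteration. ∎

### 4.3. Proof of Theorem 1.2(i)

Set $\eta=\eta_0$ and regard $\rho_k$ as a function of $E$. Apply (4.3) and Markov's inequality on a grid of energies with spacing $N^{-5}$, and extend by continuity. With high probability, $\omega$ is good and
$$\operatorname{Im}G_{kk}=(1+o(1))\,\eta_0|m_k|^2\qquad\text{uniformly in }k\text{ and }|E|\le E_*.\tag{4.7}$$

The lowest eigenvalue of $A$ is $a_0$, and $|\langle e_0,\psi_0\rangle|\ge1/B$. Hence (4.7) gives $|\rho_0(a_0)|\le C\eta_0$. Note also that $\varphi(k_0+\theta)\le E_*/2$. By (4.2) and (4.4), each $\rho_k$ with $0\le k\le k_0+\theta$ has a unique zero $t_k\in(-E_*,E_*)$, and
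$$t_{k+\theta}-t_k=(1+o(1))\Delta_k.\tag{4.8}$$

Let $a\le(t_{k_0}+t_{k_0+\theta})/2$ be an eigenvalue of $A$, with unit eigenvector $\psi$. By (4.1) and (4.7),
$$c\le\|\Pi\psi\|^2\le2\eta_0^2\sum_{|k|\le k_1}|m_k(a+i\eta_0)|^2\le C\eta_0^2\Big(\max_{0\le k\le k_1}|\rho_k(a)|^{-2}+\Delta^{-2}\Big).$$
For $k_0<k\le k_1$ we have $\rho_k(a)\ge\Delta/4$. Thus $a$ lies in one of the disjoint intervals $\mathcal I_k=[t_k-C_3\eta_0,t_k+C_3\eta_0]$, $0\le k\le k_0$, for a constant $C_3\ge1$. Let $\mathcal H_k$ be the spectral subspace of $A$ for $\mathcal I_k$.

At $E=t_k$, (4.2) and (4.7) give $\eta_0\operatorname{Im}G_{kk}=1-o(1)$. Hence $e_k$ and $e_{-k}$ lie within $o(1)$ of $\mathcal H_k$. Conversely, every unit vector $u\in\mathcal H_k$ satisfies
$$\sum_{|l|\le k_1,\ l\ne\pm k}|\langle e_l,u\rangle|^2\le C\eta_0^2\sum_{|l|\le k_1,\ l\ne\pm k}|m_l(t_k+i\eta_0)|^2\le C\eta_0^2/\Delta^2\to0.$$
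By (4.1), $u$ cannot be orthogonal to both $e_k$ and $e_{-k}$.

Therefore $\dim\mathcal H_0=1$ and $\dim\mathcal H_k=2$ for $k>0$. It follows that $\mathcal H_{j\theta}=\operatorname{Ran}\mathsf P_j$ for $j\le J$, and that $\mathcal D_J=o(1)$. The gaps are given by (4.8). Finally, $\tilde\omega=\omega$ with high probability. ∎

### 4.4. Optimality of the exponents

We return to the original potential and allow any $r>1$.

**Lemma 4.4.** *Let $1\le J<N/2$. If $\mathcal D_J\to0$ in probability, then $J\lambda N^{-1/2}/(E_0-E_{2J})\to0$ in probability.*

*Proof.* Put $s_x=N^{-1/2}\cos\theta x$ and $\omega_x'=\omega_x+s_x(1-\omega_x^2)$. This is a diffeomorphism of the cube. The law of $\omega'$ has a density with respect to $\mathbb P$, whose second moment is
$$\prod_x\mathbb E(1-2s_x\omega_x)^{-1}\le C.$$
Hence $\mathcal D_J'\to0$ in probability as well, where primes refer to $\omega'$.

Let $W=H'-H$ and $w=\lambda N^{-1/2}$, so that $\|W\|\le w$. The number $\langle e_{k+\theta},We_k\rangle/w$ does not depend on $k$, and it tends to $1/3$ in probability. For $0\le j<J$,
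$$\mathsf P_{j+1}'W\mathsf P_j=(H'-E_{2j})\mathsf P'_{j+1}\mathsf P_j-\mathsf P'_{j+1}\mathsf P_j(H-E_{2j}).$$
Set $E_{-1}=E_0$. Taking norms gives, with high probability and for all these $j$,
$$w/4\le(E_{2j-1}-E_{2j+2}+w)(\mathcal D_J+\mathcal D_J').$$
Summing over $j$ proves the lemma. ∎

*Proof of Theorem 1.2(ii).* By (1.4), the ratio in Lemma 4.4 is, with high probability, at least $c\lambda N^{(1-\alpha)\epsilon}$. This tends to infinity. ∎

*Proof of Proposition 1.3.* Suppose that $\mathcal D_1\to0$ in probability. Let $f=c_0+c_1e^{i\theta x}+c_2e^{-i\theta x}$ with $\sum_i|c_i|^2=1$. Then $\|\psi_0f\|=1+o(1)$, while (2.2) gives $\langle\psi_0f,h\,\psi_0f\rangle\le2\varphi(\theta)$. The min–max principle gives $E_0-E_2\le3\varphi(\theta)$ with high probability.

For $r>3/2$ there is $c>0$ with $\varphi(\theta)\le N^{-1/2-c}$ for large $N$. If $\lambda\ge N^{-c}$, this contradicts Lemma 4.4 with $J=1$. ∎

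## 5. Localization above the threshold

*Proof of Theorem 1.1(ii).* Put $g=(1+\epsilon)g_c$ and $\lambda'=\min\{\lambda,R^{-\alpha/2}\}$. Let $\ell=\lceil R^{q}\rceil$, where $q\ge2$ will be chosen last. The constants below do not depend on $q$.

For a cube $Q$ of side $\ell$, let $\mu_Q$ be the top eigenvalue of the compression of $\lambda\omega-K$ to $Q$. Set $\hat\mu=\max_Q\mu_Q\le\mu$.

*Step 1. Existence of a well.* We claim that there is $\vartheta\in(0,1/2)$ such that, with high probability,
$$\hat\mu\ge\lambda-\lambda'+\vartheta\lambda'.\tag{5.1}$$

Suppose first that $\lambda=\lambda'$. By (1.3), we can choose $\vartheta$, $v$ and an $L^2$-normalized $u\in C_c^\infty$ with
$$\int I(v)<1,\qquad\int vu^2-\mathcal E(u)/g\ge2\vartheta.$$
Cover the support of $u$ by finitely many disjoint small cubes, on each of which $u^2$ is nearly constant. Consider the event that the average of $\omega$ over each $R$-dilated cube is close to the corresponding average of $v$. By Cramér's theorem and Jensen's inequality, it has probability at least $N^{-c_0}$, with $c_0<1$.

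The function $u_R(x)=R^{-d/2}u(x/R)$ satisfies $\|u_R\|\to1$ and $R^\alpha\langle u_R,Ku_R\rangle\to\mathcal E(u)$. Since $\lambda\ge gR^{-\alpha}$, testing with $u_R$ gives (5.1) on this event. There are $cN/R^d$ independent translates of the event, so one of them occurs with high probability.

Suppose next that $\lambda>\lambda'$. A given cube of side $\lceil R^{3/4}\rceil$ has $\omega\ge1-R^{-\alpha}$ throughout with probability $N^{-o(1)}$. With high probability such a cube exists. A smooth test function supported on it gives $\hat\mu\ge\lambda-CR^{-3\alpha/4}\ge\lambda-\lambda'/2$.

*Step 2. Wells are sparse.* Let $u$ be a real unit vector with $\langle u,(\lambda\omega-K)u\rangle\ge\hat\mu$. By (5.1), $\langle u,(\lambda'\omega-K)u\rangle\ge\vartheta\lambda'$. Hence $\sum\omega u^2\ge\vartheta$ and $\langle u,Ku\rangle\le\lambda'$.

Since $|1-e^{ik\cdot y}|^2\le C|y|^\alpha\varphi(k)$, we have
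$$\|u^2-u^2(\cdot+y)\|_1\le C(|y|^\alpha\lambda')^{1/2}.$$
Let $\bar\omega_x$ be the average of $\omega$ over the cube with corner $x$ and side $\ell_0=\lfloor c(\lambda')^{-1/\alpha}\rfloor$. For small $c$, we obtain $\sum\bar\omega u^2\ge\vartheta/2$. Therefore
$$\sum_{x\in\mathcal W}u(x)^2\ge\vartheta/4,\qquad\mathcal W:=\{x:\bar\omega_x>\vartheta/4\}.\tag{5.2}$$

Note that $cR^{1/2}\le\ell_0\le CR$. If a cube of side $3\ell$ contains $m(2\ell_0)^d$ points of $\mathcal W$, then it contains $m$ such points with disjoint averaging cubes. By Hoeffding's inequality, this happens somewhere with probability at most $N((3\ell)^de^{-c\ell_0^d})^m$. Taking $m=\lceil C\ell_0^{-d}\log N\rceil$, we find that with high probability
$$\text{every cube of side }3\ell\text{ contains at most }C\log N\text{ points of }\mathcal W.\tag{5.3}$$

Let $u\ge0$ be the top eigenvector of a maximizing cube $Q$. By (5.2) and (5.3), $u(x_1)^2\ge c/\log N$ for some $x_1$. Since $N4^{-\log N}\to0$, with high probability every cube of side $\lceil R\rceil$ contains a site where $\omega\le1/2$. Choose such a site $x_0\in Q$ within distance $CR$ of $x_1$. The eigenvalue equation at $x_0$ gives $u(x_0)\ge cR^{-r}u(x_1)$. Thus
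$$\omega_{x_0}\le1/2,\qquad u(x_0)^2\ge w:=cR^{-2r-d}.\tag{5.4}$$

*Step 3. Separation of the best well.* The function $\hat\mu$ is convex and nondecreasing in $\omega\in\mathbb R^\Lambda$. Let $\lambda D_x$ be its right derivative in $\omega_x$. At points of differentiability $D_x=u(x)^2$, so $\sum_xD_x=1$ almost surely.

Put $s=w/R$, and call $x$ *unstable* if
$$\omega_x\le1/2\quad\text{and}\quad D_x(\omega)\ge w>D_x(\omega-s\delta_x).$$
Condition on all coordinates except $\omega_x$. Since $D_x$ is nondecreasing in $\omega_x$, the unstable values of $\omega_x$ lie in an interval of length $s$. If there are any such values, then $D_x\ge w$ for all $\omega_x\in[1/2,1]$. Consequently
$$\sum_x\mathbb P(x\text{ is unstable})\le2s\sum_x\mathbb P(D_x\ge w)\le2s/w\to0.$$
With high probability, then, $x_0$ is not unstable. By (5.4) and convexity, every cube $Q$ not containing $x_0$ satisfies
$$\mu_Q\le\hat\mu(\omega-s\delta_{x_0})\le\hat\mu-\lambda ws\le\hat\mu-R^{-C_4}.\tag{5.5}$$

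*Step 4. Completion of the proof.* Choose a real unit vector $\chi$, supported in a cube $Q_0$ of side $\ell$, with $\langle\chi,K\chi\rangle\le C\ell^{-\alpha}$. Its translates $\chi_a$ are supported in $Q_a=Q_0+a$ and satisfy $\sum_a\chi_a^2=1$. We have
$$\sum_a\langle\chi_a\psi_0,K\chi_a\psi_0\rangle-\langle\psi_0,K\psi_0\rangle=\frac12\sum_{a,x,y}T(x,y)\psi_0(x)\psi_0(y)(\chi_a(x)-\chi_a(y))^2\le\langle\chi,K\chi\rangle.$$
Hence
$$\hat\mu\le\mu\le\sum_a\|\chi_a\psi_0\|^2\mu_{Q_a}+C\ell^{-\alpha}.$$
By (5.5), for $q$ sufficiently large,
$$\sum_{|x-x_0|_\infty>\ell}\psi_0(x)^2\le CR^{C_4}\ell^{-\alpha}\le\frac1{\log N}.$$

Finally, (5.2) also applies to $\psi_0$. By (5.3), $\psi_0$ has mass at least $\vartheta/5$ on at most $C\log N$ sites. The Cauchy–Schwarz inequality gives $\mathcal P(\psi_0)\le C\log N$. ∎

## 6. Absence of plane waves at fixed disorder

Fix $r>d$ and $\lambda>0$. In this section $G_z$ is the resolvent of (1.1) on $\ell^2(\mathbb Z^d)$, and $[T_-,T_+]$ is the spectrum of $T$ on that space.

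**Lemma 6.1.** *If $T_--\lambda<E<T_++\lambda$, then $\liminf_{\eta\downarrow0}\mathbb E\operatorname{Im}G_{E+i\eta}(0,0)>0$.*

This is a long-range version of the lower bound in [9, 21]. It is proved in Appendix B.

*Proof of Theorem 1.4.* Let $\Omega=[-1,1]^{\mathbb Z^d}$, with shifts $\tau_y$. On $L^2(\Omega)$, define the bounded self-adjoint operator
$$(\mathbf H_kf)(\omega)=\sum_{y\ne0}|y|^{-r}e^{ik\cdot y}f(\tau_y\omega)+\lambda\omega_0f(\omega).$$

*Step 1. Reduction to $\mathbf H_k$.* The moment $\langle e_k,H^ne_k\rangle$ is a spatial average of $\mathbf H_k^n1$, evaluated on the periodic potential. This function is a limit of functions of finitely many coordinates, uniformly in $(k,\omega)$. By the law of large numbers,
$$\max_k|\langle e_k,H^ne_k\rangle-\langle1,\mathbf H_k^n1\rangle|\to0\quad\text{in probability}.$$

If the theorem fails, we can therefore choose a sequence of tori and configurations along which all these differences tend to zero, while $|\langle e_{k_L},\psi_{j_L}\rangle|\ge c$. Pass to a subsequence with $k_L\to k$ and $E_{j_L}\to E$. The spectral measures of $e_{k_L}$ converge weakly to that of $1$ for $\mathbf H_k$, and the limit has an atom at $E$.

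Hence $\zeta=\mathbf 1_{\{E\}}(\mathbf H_k)1\ne0$. Since $|\omega_0|<1$ almost surely, $T_--\lambda<E<T_++\lambda$. Set $f_z=(\mathbf H_k-z)^{-1}1$. Along some sequence $\eta\downarrow0$, both functions $\mp i\eta f_{E\pm i\eta}$ converge to $\zeta$ almost surely.

*Step 2. The function $\zeta$ is almost surely nonzero.* Let $\omega'$ be obtained by resampling $\omega_y$, and put $s=\lambda(\omega_y'-\omega_y)$. With $G_z$ evaluated at $\omega$,
$$(1+sG_z(y,y))\big(f_z(\omega')-f_z(\omega)\big)=-sG_z(0,y)e^{ik\cdot y}f_z(\tau_y\omega).\tag{6.1}$$
For large $|z|$ we have $f_z=\sum_xG_z(0,x)e^{ik\cdot x}$, and (6.1) is the rank-one resolvent formula. Analytic continuation in $L^2$ extends it to all nonreal $z$.

Thus $f_z$ is a linear fractional function of each coordinate. So is $\zeta$, as one sees by normalizing the four coefficients and passing to a subsequence. Such a function vanishes either identically or on a null set. The event $\{\zeta=0\}$ is therefore, up to null sets, unaffected by any single coordinate. By Kolmogorov's zero–one law, it has probability zero.

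*Step 3. The density of states vanishes.* Write $G_{E+i\eta}(0,0)=(\lambda\omega_0-\Sigma_\eta)^{-1}$, where $\operatorname{Im}\Sigma_\eta>0$ and $\Sigma_\eta$ does not depend on $\omega_0$. By (6.1) with $y=0$, neither $(\lambda\omega_0-\Sigma_\eta)f_{E+i\eta}$ nor $(\lambda\omega_0-\overline{\Sigma_\eta})f_{E-i\eta}$ depends on $\omega_0$.

Fix typical values of the other coordinates, and let $\Sigma$ be a finite limit point of $\Sigma_\eta$. Then $(\lambda\omega_0-\Sigma)\zeta$ and $(\lambda\omega_0-\overline\Sigma)\zeta$ are nonzero constants. This forces $\Sigma$ to be real. Since $\zeta\in L^2(d\omega_0)$, it also forces $\Sigma\notin[-\lambda,\lambda]$. Consequently
$$\int_{-1}^1\operatorname{Im}(\lambda t-\Sigma_\eta)^{-1}\,dt\to0.$$
This integral is at most $\pi/\lambda$. By bounded convergence, $\mathbb E\operatorname{Im}G_{E+i\eta}(0,0)\to0$, which contradicts Lemma 6.1. ∎

## Appendix A. Proofs of the key estimates

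*Proof of Lemma 2.2.* By (2.2) and the min–max principle, the eigenvalues of $h$ are comparable to those of $K$. With (2.1), this gives the first part of (1.4).

Let $\bar f$ be the mean of $f$. There are at most $CN\rho^d$ nonzero momenta with $|k|\le\rho$. Splitting the Fourier sum gives
$$\|f-\bar f\|^2\le C\rho^d\|f\|_1^2+C\rho^{-\alpha}\langle f,Kf\rangle,\qquad\rho>0.$$
Let $P^\perp$ project onto $\xi^\perp$. For $u=\xi f$ we have $\|P^\perp u\|\le B\|f-\bar f\|$. Optimizing in $\rho$ and using (2.2), we obtain the Nash inequality
$$\|P^\perp u\|^{2+2\alpha/d}\le C\langle u,hu\rangle\|u\|_1^{2\alpha/d}.$$

The semigroup $e^{-th}$ preserves positivity and fixes $\xi$, so $\|e^{-th}u\|_1\le(B/b)\|u\|_1$. If $\|u\|_1=1$, the function $y(t)=\|P^\perp e^{-th}u\|^2$ therefore satisfies $y'\le-cy^{1+\alpha/d}$. Hence
$$\|P^\perp e^{-th}\|_{\ell^1\to\ell^2}\le Ct^{-d/(2\alpha)}.\tag{A.1}$$
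Duality, with $t=(E_0-E_j)^{-1}$, gives the second part of (1.4).

For $t\le L^\alpha$, Fourier expansion gives $\|P_t\delta_x\|\le C(1+t)^{-d/(2\alpha)}$. Split $h^{-1}=\int_0^\infty P^\perp e^{-sh}\,ds$ at $s=1+t$. Since $d>2\alpha$, (A.1) yields
$$\|h^{-1}P_t\delta_x\|\le C(1+t)^{1-d/(2\alpha)}.$$
Averaging over $x$ gives the same bound for $h^{-1}(N^{-1}1)$.

Differentiating $h\xi=0$ in the direction $\dot\omega$ gives $\dot\xi=\lambda h^{-1}(\xi\dot\omega)+c\xi$. The scalar $c$ is determined by $\sum\dot\xi=0$. Thus
$$\nabla(P_t\xi)(x)=\lambda\,\xi\;h^{-1}\big(P_t\delta_x-(P_t\xi)(x)N^{-1}1\big),$$
and (2.3) follows. ∎

*Proof of Lemma 2.3.* Let $\int I(v)\le1$ and $w=|v|$. The function $I$ is even, is infinite outside $(-1,1)$, and satisfies $I(v)\ge3v^2/2$. Hence $\int I(w)\le1$ and $\|w\|_m\le1$ for $2\le m\le\infty$. As $d/\alpha>2$, the Hölder and Sobolev inequalities show that the supremum in (1.3) is finite. It is clearly positive.

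The inequality $\int wu^2\le\mathcal E(u)/g_c$ is equivalent to
$$\|w^{1/2}\mathcal Gw^{1/2}\|_{2\to2}\le1/g_c.\tag{A.2}$$

Put $\beta=\alpha/d<1/2$. We claim that $\mathcal Gw:L^p\to L^q$ is bounded, uniformly in $w$, whenever
$$p,q\in[2,\infty],\qquad\beta-\tfrac12<\tfrac1p-\tfrac1q<\beta.$$
Multiplication by $w$ maps $L^p$ to $L^s$ for $\frac1p\le\frac1s\le\frac1p+\frac12$. Split the kernel of $\mathcal G$ at $|x|=1$. By Young's inequality, the inner part maps $L^s$ to $L^q$ for $s=\min\{p,q\}$, and the outer part does so for $\frac1s=\frac1p+\frac12$. This proves the claim.

The allowed range of $\frac1p-\frac1q$ contains a neighborhood of zero. Hence there is $m$ such that $(\mathcal Gw)^m:L^p\to L^q$ is bounded for all $p,q\in[2,\infty]$, uniformly in $w$. Write
$$(\mathcal Gw)^{n+2m+1}=(\mathcal Gw)^m\,\mathcal Gw^{1/2}\,(w^{1/2}\mathcal Gw^{1/2})^n\,w^{1/2}(\mathcal Gw)^m.$$
The Hardy–Littlewood–Sobolev inequality and (A.2) now give $\|(\mathcal Gw)^n\|_{\infty\to\infty}\le Cg_c^{-n}$. This proves the first bound.

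Let $(Z_s)$ be the stable process with semigroup $S_s$, started at $x$. Expand the exponential below, using the first bound for absolute convergence. Jensen's inequality then gives
$$\sum_{n\ge0}\big((g\mathcal Gv)^n1\big)(x)=\mathbf E_x\exp\Big(g\int_0^\infty v(Z_s)\,ds\Big)\ge e^{-\|g\mathcal Gw\|_\infty}\ge e^{-B_0}=:b_0.\qquad∎$$

## Appendix B. A lower bound on the density of states

*Proof of Lemma 6.1.* We work on the torus and let $L\to\infty$ at fixed $\eta$. For a Hermitian matrix $A$, set
$$\mathcal N(A)=\operatorname{Tr}\arctan\frac{A-E}\eta.$$
This function is monotone in $A$. Its derivative in $A(x,x)$ is $\operatorname{Im}(A-E-i\eta)^{-1}(x,x)$, whose integral over $A(x,x)\in\mathbb R$ equals $\pi$. Suppose that the diagonal entries are independent, with densities at most $\varrho$. Then adding a deterministic diagonal matrix $W$ changes $\mathbb E\mathcal N$ by at most $\pi\varrho\operatorname{Tr}|W|$.

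Choose $s\in(0,1/2)$ so small that $\mathcal I=(E-\lambda(1-2s),E+\lambda(1-2s))$ meets $[T_-,T_+]$. For a cube $Q$, let $H^\pm$ be obtained by making $\omega_x$, $x\in Q$, uniform on $\pm[1-s,1]$. We interpolate between these two laws by translation. Every intermediate law has density at most $(2/s)^{|Q|}$ relative to $\mathbb P$. Hence
$$\mathbb E[\mathcal N(H^+)-\mathcal N(H^-)]\le2\lambda|Q|(2/s)^{|Q|}\,\mathbb E\operatorname{Im}(H-E-i\eta)^{-1}(0,0).\tag{B.1}$$

Let $W$ be the diagonal matrix whose entry at $x$ is the sum of $T(x,y)$ over all $y$ on the other side of the boundary of $Q$. The coupling between $Q$ and its complement lies between $-W$ and $W$. Since $r>d$, $\operatorname{Tr}W=o(|Q|)$ as $|Q|\to\infty$, uniformly in $L$. Let $T_Q$ be the compression of $T$ to $Q$. Removing the coupling, we see that the left side of (B.1) is at least
$$\mathcal N(T_Q+\lambda(1-s))-\mathcal N(T_Q-\lambda(1-s))-o(|Q|),$$
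uniformly in $\eta$.

For $\eta\le\lambda s$, each eigenvalue of $T_Q$ in $\mathcal I$ contributes at least $\pi/2$ to this difference, and the others contribute nonnegatively. By Szegő's theorem, after letting $L\to\infty$ there are at least $c|Q|$ such eigenvalues for large $Q$. Fixing $Q$ large enough completes the proof. ∎
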